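# Pretty good state transfer in Grover walks on random abelian Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhakta and Bhattacharjya proved that the Grover walk on an abelian Cayley graph has pretty good state transfer (PGST) between $u$ and $v$ exactly when $v-u$ has order 2 and every integer relation among the spectral angles satisfies a parity condition. We prove that, for every finite abelian group and almost every connection set, no nontrivial relation involves a character of order greater than 30. The constant 30 is optimal. If the group has at most $n^{1/4-\delta}$ elements of order at most 30, where $n$ is its order, then the parity condition can almost always be deleted. The exponent $1/4$ is optimal. In particular, almost all circulant graphs of even order have PGST. We also prove that almost all cubelike graphs have PGST, reduce the criterion to a sign check on integral expanders, and decide it in polynomial time on all graphs.

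## 1. Background and results

Let $G$ be a finite simple graph without isolated vertices, with adjacency matrix $A$ and degree matrix $D$. Let $\Phi_u$ be the unit vector that is constant and positive on the arcs into $u$ and zero elsewhere. The Grover walk is $U=R(2\sum_u\Phi_u\Phi_u^*-I)$, where $R$ reverses arcs. There is *PGST* between distinct vertices $u,v$ if $\sup_{t\ge1}|\Phi_v^*U^t\Phi_u|=1$.

Let $P=D^{-1/2}AD^{-1/2}=\sum_\mu\mu E_\mu$ be the spectral decomposition of the discriminant. Put $\Theta=\{\mu:E_\mu e_u\ne0\}$ and $\theta_\mu=\arccos\mu$. The vertices $u,v$ are *strongly cospectral* if $E_\mu e_v=\epsilon_\mu E_\mu e_u$ for all $\mu$, with $\epsilon_\mu=\pm1$.

### Previous results

We use the following criterion of Chan and Zhan [CZ] and Bhakta and Bhattacharjya [BB, Theorems 3.9 and 3.11]. PGST occurs if and only if $u,v$ are strongly cospectral and there are positive integers $t_j$ with $\cos(t_j\theta_\mu)\to\epsilon_\mu$ for all $\mu\in\Theta$. The last condition is equivalent to the following, for all integers $c_\mu$:

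$$\sum_{\mu\in\Theta}c_\mu\theta_\mu\in2\pi\mathbb Z\quad\Longrightarrow\quad\sum_{\mu\in\Theta,\ \epsilon_\mu=-1}c_\mu\ \text{ is even}.\tag{1}$$

For a connected Cayley graph $\mathrm{Cay}(\Gamma,S)$ on an abelian group and a character $\chi$ of $\Gamma$, put

$$d=|S|,\qquad\lambda_\chi=\sum_{s\in S}\chi(s),\qquad\theta_\chi=\arccos(\lambda_\chi/d).$$

The main characterization in [BB, Theorem 4.4] says that PGST occurs between $u$ and $u+h$ if and only if $h$ has order 2 and, for all integers $c_\chi$,

$$\sum_\chi c_\chi\theta_\chi\in2\pi\mathbb Z\quad\Longrightarrow\quad\sum_{\chi(h)=-1}c_\chi\ \text{ is even}.\tag{2}$$

These conditions have been verified for special families.

- Chan and Zhan [CZ] treated cocktail party graphs and hypercubes of prime dimension.
- The paper [BB] classifies hypercubes, the prisms $K_m\square K_2$ and unitary Cayley graphs, and treats certain blow-ups.
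- For cubelike graphs, meaning $\Gamma=\mathbb Z_2^r$, [BB, Theorem 4.8] gives PGST when $h_S:=\sum_{s\in S}s\ne0$ and the 2-adic valuation of $d$ is $0$, $1$ or $3$. This covers a limiting proportion $13/16$ of connection sets.

Mulherkar [M] proved that on cubelike graphs the walk from $0$ reaches $h_S$ with probability $1-O(d^{-1/5})$. This does not give PGST on any fixed graph. Perfect state transfer on a Cayley graph forces $d\in\{1,2,4\}$ [BB2]. I know of no earlier result giving PGST for a positive proportion of circulant graphs.

### New results

Let $\Gamma$ be abelian of order $n$. Choose $S$ uniformly among the subsets of $\Gamma\setminus\{0\}$ with $S=-S$. *With high probability* (whp) means with probability tending to 1 as $n\to\infty$, uniformly over the groups considered.

We always have $\theta_1=0$ and $\theta_\chi=\theta_{\bar\chi}$. Call $\chi$ *free* if $\theta_\chi$ is not in the $\mathbb Q$-span of $\pi$ and the angles $\theta_\psi$ with $\psi\notin\{\chi,\bar\chi\}$.

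**Theorem 1.**

**(a)** For every $\Gamma$, with probability at least $1-n^{-1/6+o(1)}$, every character of order greater than 30 is free, and PGST occurs between $u$ and $u+h$ for all $u$ and all $h\in16\Gamma$ of order 2. In particular, if $\Gamma$ has an element of order 32, then whp $\mathrm{Cay}(\Gamma,S)$ has PGST.

**(b)** Fix $\delta>0$. Suppose $\Gamma$ has at most $n^{1/4-\delta}$ elements of order at most 30. Then whp every nontrivial character is free, and
$$\text{PGST occurs between }u\text{ and }v\iff v-u\text{ has order }2.$$

**(c)** If $\Gamma=\mathbb Z_2^r$, then whp PGST occurs between $u$ and $u+h_S$ for all $u$.

**(d)** In (a), 30 cannot be replaced by 29, and $16\Gamma$ cannot be replaced by $8\Gamma$. In (b), $n^{1/4-\delta}$ cannot be replaced by $O(n^{1/4})$.

A group with $r$ generators has at most $30^{r+1}$ elements of order at most 30. So (b) covers all abelian groups with at most $\frac1{14}\log n$ generators. In particular, **almost all circulant graphs of even order have PGST**. Part (c) raises the proportion $13/16$ to $1$.

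The other two results are deterministic. For $d\ge2$, let $\omega(d)$ be the number of distinct primes dividing $d$, and put
$$\Lambda(d)=\tfrac13\,d^{\frac12+\frac1{12\omega(d)}}.$$

**Theorem 2.** The numbers $\pi$ and $\arccos(\lambda/d)$, for integers $1\le\lambda\le\Lambda(d)$, are linearly independent over $\mathbb Q$.

Consequently, let $G$ be connected and $d$-regular, with all adjacency eigenvalues other than $\pm d$ being integers of modulus at most $\Lambda(d)$. Then PGST occurs between distinct $u,v$ if and only if they are strongly cospectral and $\epsilon_\mu\epsilon_{-\mu}$ is constant on $\Theta\cap(-\Theta)$.

Since $\omega(d)=o(\log d)$, this applies to all integral Ramanujan graphs of sufficiently large valency.

**Theorem 3.** PGST between two given vertices of an arbitrary graph can be decided in deterministic polynomial time.

For continuous-time walks, [CBGSW] gives an algorithm whose running time depends on the degree of a splitting field. As I recall, Combot [Co] computes multiplicative relations among polynomial roots in polynomial time, which would also yield Theorem 3. I include a direct proof and claim no novelty for the computation of relations itself.

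**Sources of ideas.** Lemma 4 extends the splitting of geodetic angles in [CRS], which is used in [CZ, BB]. Valuations of $e^{i\theta_\mu}$ are used in [BB]. Section 4 uses Heath-Brown's square sieve [HB] and adapts a pigeonhole argument of Konyagin [K]; see also [BV]. The divisibility estimate in Section 7 is in the spirit of Cilleruelo and Córdoba [CC].

The *house* of an algebraic number is the largest modulus of its conjugates. We write $\mathrm{Nm}$ for the absolute norm and $\zeta_m=e^{2\pi i/m}$. We use the standard bound $m\le2\varphi(m)^2$.

## 2. An inner product on algebraic numbers

For each prime $p$, fix an extension $v_p$ of the $p$-adic valuation to $\overline{\mathbb Q}$. For nonzero $\alpha,\beta$ in a finite Galois extension $K/\mathbb Q$, put
$$\langle\alpha,\beta\rangle=\frac1{[K:\mathbb Q]}\sum_p\ \sum_{\sigma\in\mathrm{Gal}(K/\mathbb Q)}v_p(\sigma\alpha)\,v_p(\sigma\beta).$$
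This does not depend on $K$. It is a symmetric, positive semidefinite, Galois-invariant bilinear form on the group $\overline{\mathbb Q}^\times$.

Put $z_\mu=e^{i\theta_\mu}$, a root of $z^2-2\mu z+1$. If all conjugates of $\mu$ lie in $[-1,1]$, then all conjugates of $z_\mu$ have modulus 1. This holds for the eigenvalues of $P$, since $P$ is similar to the rational matrix $D^{-1}A$.

**Lemma 4.**

(i) If all conjugates of $\alpha$ have modulus 1, then $\langle\alpha,\alpha\rangle=0$ if and only if $\alpha$ is a root of unity.

(ii) Let $\mu,\nu\in(-1,1)$ lie in a number field $F\subset\mathbb R$. If $(1-\mu^2)(1-\nu^2)$ is not a square in $F$, then $\langle z_\mu,z_\nu\rangle=0$.

*Proof.* (i) The equality $\langle\alpha,\alpha\rangle=0$ says that $\alpha$ is an algebraic unit. By Kronecker's theorem, an algebraic integer whose conjugates all have modulus 1 is a root of unity.

(ii) The fields $F(z_\mu)$ and $F(z_\nu)$ are distinct quadratic extensions of $F$. So some automorphism fixes $z_\mu$ and inverts $z_\nu$. Invariance gives $\langle z_\mu,z_\nu\rangle=-\langle z_\mu,z_\nu\rangle$. ∎

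Thus relations of any length can be excluded by examining two eigenvalues at a time.

## 3. Reduction to pairs of characters

In Sections 3–6, $n$ is sufficiently large. The set $S$ contains each inverse class $\{x,-x\}\ne\{0\}$ independently with probability $1/2$. Hence $\mathbb Ed=(n-1)/2$ and $\mathbb E\lambda_\chi=-1/2$ for $\chi\ne1$.

Put $H=3\sqrt{n\log n}$. By Hoeffding's inequality, the event
$$\mathcal E:\qquad|d-n/2|\le H\quad\text{and}\quad|\lambda_\chi|\le H\ \text{ for all }\chi\ne1$$
has probability $1-O(n^{-3})$. On $\mathcal E$ the graph is connected.

Let $m_\chi$ be the order of $\chi$. Put $F_\chi=\mathbb Q(\cos(2\pi/m_\chi))$, which has degree $k_\chi=\max(1,\varphi(m_\chi)/2)$. The *conjugates* of $\chi$ are the characters $\chi^j$ with $\gcd(j,m_\chi)=1$. The number $\lambda_\chi$ is an algebraic integer of $F_\chi$, and its conjugates are the corresponding $\lambda_{\chi^j}$.

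A *pair* will mean two nontrivial characters $\chi,\psi$ with $\psi\notin\{\chi,\bar\chi\}$. Call the pair *linked* if $\mathcal E$ holds and
$$\Delta_{\chi,\psi}=(d^2-\lambda_\chi^2)(d^2-\lambda_\psi^2)$$
is a square in $F_\chi F_\psi$.

**Lemma 5.** Suppose $\mathcal E$ holds and $\chi\ne1$ lies in no linked pair. If $k_\chi\ge2$ or $\lambda_\chi\ne0$, then $\chi$ is free.

*Proof.* If $k_\chi\ge2$ and $\lambda_\chi=0$, then $\chi$ is linked to one of its conjugates. So $\lambda_\chi\ne0$ in either case.

Write $z_\chi=e^{i\theta_\chi}$. The nonzero number $z_\chi+z_\chi^{-1}=2\lambda_\chi/d$ has house less than 1, so it is not an algebraic integer. Thus $z_\chi$ is not a root of unity, and $\langle z_\chi,z_\chi\rangle>0$.

If $\chi$ were not free, we would have $z_\chi^a=\prod_{\psi\ne\chi,\bar\chi}z_\psi^{b_\psi}$ with integer exponents and $a\ne0$. Pairing with $z_\chi$ and using Lemma 4(ii) gives $a\langle z_\chi,z_\chi\rangle=0$, a contradiction. ∎

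## 4. Characters of large order

We use two published results.

- **Linnik [Li].** There is an absolute constant $L_0\ge1$ such that, for each $M\ge2$, some prime $\ell\equiv1\pmod M$ satisfies $\ell\le M^{L_0}$.
- **Blanksby and Montgomery [BM].** A nonzero algebraic integer of degree $k$ and house less than $1+(30k^2\log6k)^{-1}$ is a root of unity.

Apply Linnik's theorem to $M=jn$ for $1\le j\le n^4$. A given prime $\ell$ arises for only $n^{o(1)}$ values of $j$, since $j\mid\ell-1$. So there is a set $\mathcal L$ of $n^3$ primes, each congruent to 1 modulo $n$ and at most $n^{C/2}$, where $C=10L_0$.

For each $\ell\in\mathcal L$, fix a ring homomorphism $\rho_\ell:\mathbb Z[\zeta_n]\to\mathbb F_\ell$ sending $\zeta_n$ to an element of order $n$.

Call $\chi$ *large* if $\varphi(m_\chi)\ge32C$, and *small* otherwise. The orders of small characters are bounded by an absolute constant.

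**Lemma 6.** Let $\chi,\psi$ be a pair with $\chi$ large and $\varphi(m_\psi)\le\varphi(m_\chi)$. Let $q=\ell\ell'$ for distinct $\ell,\ell'\in\mathcal L$, and let $\rho=(\rho_\ell,\rho_{\ell'}):\mathbb Z[\zeta_n]\to\mathbb Z/q$. For $a,b,c\in\mathbb Z/q$ with $a\ne0$, define
$$f(x)=a\,\rho(\chi(x)+\bar\chi(x))+b\,\rho(\psi(x)+\bar\psi(x))+2c.$$
Let $\tilde f(x)$ be the integer in $(-q/2,q/2)$ representing $f(x)$. Then
$$\sum_{x\in\Gamma}(\tilde f(x)/q)^2\ge\sqrt n.$$

*Proof.* Put $m=m_\chi$ and $L=\lceil5C\log_2n\rceil$, so that $2^{L+1}>q^5$.

**Case 1: $\varphi(m)\le L$.** The function $\tilde f$ factors through $\Gamma'=\Gamma/(\ker\chi\cap\ker\psi)$, and $|\Gamma'|\le4L^4$. Put
$$\beta=\sum_{x\in\Gamma'}\tilde f(x)\bar\chi(x)\in\mathbb Z[\zeta_m].$$
Orthogonality of characters gives $\rho(\beta)=|\Gamma'|a\ne0$, so $\beta\ne0$.

For $j\in(\mathbb Z/m)^\times$, let $\sigma_j(\zeta_m)=\zeta_m^j$. Orthogonality also gives $\rho(\sigma_j\beta)=0$ unless $\chi^j\in\{\chi,\bar\chi,\psi,\bar\psi\}$. The kernels of the maps $\rho_\ell\sigma_j$ on $\mathbb Z[\zeta_m]$ are distinct prime ideals of norm $\ell$, and likewise for $\ell'$. Therefore
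$$q^{\varphi(m)-4}\le\mathrm{Nm}\,\beta\le\Big(\sum_{x\in\Gamma'}|\tilde f(x)|\Big)^{\varphi(m)}.$$
Hence $\sum_{\Gamma'}|\tilde f|/q\ge q^{-4/\varphi(m)}\ge n^{-1/8}$. By Cauchy–Schwarz,
$$\sum_\Gamma(\tilde f/q)^2\ge n^{3/4}/|\Gamma'|^2\ge\sqrt n.$$

**Case 2: $\varphi(m)>L$.** Choose $g\in\Gamma$ such that $\chi(g)$ has order $m$. Let $\gamma_1,\dots,\gamma_5$ be the images under $\rho$ of $\chi(g),\bar\chi(g),\psi(g),\bar\psi(g),1$. These are units. Put $s=L^3$.

There are more than $q^5$ polynomials of degree at most $L$ with coefficients in $\{0,1\}$. Apply the pigeonhole principle, subtract, and divide by a power of $X$. This gives monic polynomials $Q_1,Q_2$ of degree at most $L$, with coefficients in $\{0,\pm1\}$ and nonzero constant terms, such that
$$Q_1(\gamma_i)=Q_2(\gamma_i^s)=0\qquad(1\le i\le5).$$

Let $Q\in\mathbb Z[X]$ be the monic greatest common divisor of $Q_1(X)$ and $Q_2(X^s)$. All complex roots of $Q_2$ have modulus less than 2. So each root of $Q$ is a nonzero algebraic integer of degree at most $L$ and house less than $2^{1/s}\le1+L^{-3}$. By [BM], $Q$ is a product of cyclotomic polynomials, whose indices $e$ satisfy $\varphi(e)\le L$.

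Put $W=L(s+1)$. By Bézout's identity,
$$Q(X)=A_1(X)Q_1(X)+A_2(X)Q_2(X^s),$$
where $A_i\in\mathbb Q[X]$ and both summands have degree at most $W$. Let $V$ be the shift operator $(Vf)(x)=f(x+g)$. Then $Q_1(V)f=Q_2(V^s)f=0$.

Let $Z=\{x:|\tilde f(x)|\ge q/(L+1)\}$. Suppose none of $x,x+g,\dots,x+Wg$ lies in $Z$. For $0\le j\le\deg A_1$, the integer $(V^jQ_1(V)\tilde f)(x)$ is divisible by $q$ and has modulus less than $q$, so it is zero. The same holds for $(V^jQ_2(V^s)\tilde f)(x)$ with $0\le j\le\deg A_2$. Thus $(Q(V)\tilde f)(x)=0$. It follows that
$$|\operatorname{supp}Q(V)f|\le(W+1)|Z|.\tag{3}$$

We may assume $a\not\equiv0\pmod\ell$. Let $f_1$ be the reduction of $Q(V)f$ modulo $\ell$. It is a linear combination of at most five distinct homomorphisms $\Gamma\to\mathbb F_\ell^\times$, and the coefficient of $\rho_\ell\chi$ is $aQ(\gamma_1)$.

This coefficient is nonzero. Otherwise $\gamma_1^e\equiv1\pmod\ell$ for some $e$ with $\varphi(e)\le L$, which gives $m\mid e$ and $\varphi(m)\le L$. By linear independence of characters, $f_1\ne0$.

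The span of the translates of $f_1$ has a basis consisting of at most five translates. Every point of $\Gamma$ lies in the support of some translate, hence in the support of some basis element. So $|\operatorname{supp}f_1|\ge n/5$. With (3), this gives
$$\sum_\Gamma(\tilde f/q)^2\ge\frac{|Z|}{(L+1)^2}\ge\frac n{5(W+1)(L+1)^2}\ge\sqrt n.\qquad∎$$

**Proposition 7.** A pair containing a large character is linked with probability $O(n^{-3})$.

*Proof.* Label the pair as in Lemma 6, and define the Legendre symbols
$$Y_\ell=\Big(\frac{\rho_\ell(\Delta_{\chi,\psi})}\ell\Big)\qquad(\ell\in\mathcal L).$$
Fix $\ell\ne\ell'$, and consider the random vector
$$X=(\rho(\lambda_\chi),\ \rho(\lambda_\psi),\ d)\in(\mathbb Z/q)^3.$$

An inverse class $\{x,-x\}$, if included in $S$, contributes some $w_x$ to $aX_1+bX_2+cX_3$. Here $w_x=f(x)$ if $x\ne-x$, and $2w_x=f(x)$ otherwise. In both cases $\|w_x/q\|\ge|\tilde f(x)|/(2q)$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Since $|\cos\pi y|\le e^{-2\|y\|^2}$, Lemma 6 gives, for $a\ne0$,
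$$\big|\mathbb E\,e^{2\pi i(aX_1+bX_2+cX_3)/q}\big|=\prod_{\{x,-x\}\ne\{0\}}|\cos(\pi w_x/q)|\le e^{-(\sqrt n-1)/4}.$$

Now replace $X_1$ by an independent uniform element of $\mathbb Z/q$. By Fourier inversion, this changes the expectation of any function bounded by 1 by at most $q^3e^{-(\sqrt n-1)/4}$. In terms of Jacobi symbols,
$$Y_\ell Y_{\ell'}=\Big(\frac{X_3^2-X_1^2}q\Big)\Big(\frac{X_3^2-X_2^2}q\Big).$$
If $d\ne0$, then $d$ is coprime to $q$, because $d<n<\ell,\ell'$. The standard quadratic character sum then gives $\big|\sum_{y\bmod q}\big(\frac{d^2-y^2}q\big)\big|=1$. Consequently
$$|\mathbb EY_\ell Y_{\ell'}|\le\frac1q+\Pr(d=0)+q^3e^{-(\sqrt n-1)/4}\le\frac2{\ell\ell'}.$$
Since $\sum_{\ell\in\mathcal L}1/\ell\le\sum_{j\le n^3}1/(jn)\le1$, we obtain $\mathbb E(\sum_\ell Y_\ell)^2\le n^3+2$.

If the pair is linked, then $\Delta_{\chi,\psi}$ is a nonzero square in $\mathbb Z[\zeta_n]$, of norm at most $n^{4n}$. At most $4n$ primes of $\mathcal L$ divide this norm, and $Y_\ell=1$ for all the others. Also every $Y_\ell\ge0$. So $\sum_\ell Y_\ell\ge n^3-4n$, and Markov's inequality finishes the proof. ∎

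## 5. Characters of small order

Only finitely many fields $F_\chi F_\psi$ arise from small characters, so constants may depend on these fields. Embed such a field $F$, of degree $k$, in $\mathbb R^k$ by its real embeddings. We use three standard facts.

- **(F1)** A nonzero ideal $\mathfrak c$ of $\mathcal O_F$ has $O(1+X^k/\mathrm{Nm}\,\mathfrak c)$ points in any cube of side $X$. Indeed, its points are $(\mathrm{Nm}\,\mathfrak c)^{1/k}$-separated in the maximum norm.
- **(F2)** $\mathcal O_F$ has $O(X)$ nonzero ideals of norm at most $X$.
- **(F3)** Uniformly over number fields $K$ of bounded degree, a nonzero $b\in\mathcal O_K$ of house at most $n^{O(1)}$ has $n^{o(1)}$ ideal divisors. Indeed, there are at most $\tau(\mathrm{Nm}\,b)^{[K:\mathbb Q]}$, where $\tau$ is the divisor function.

**Lemma 8.** Let $g_1,\dots,g_r$ be linearly independent even real functions on $\Gamma$ that factor through a quotient $\Gamma'$ of bounded order. Then $(\sum_{s\in S}g_i(s))_{i\le r}$ takes each value with probability $O(n^{-r/2})$.

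*Proof.* For each class $y=\{x,-x\}$ of $\Gamma'$, let $N_y$ count the elements of $S$ that map into $y$. The $N_y$ are independent.

The preimage of $y$ contains $\gg n$ nonzero inverse classes of one common size. Conditioning on the other classes leaves a scaled and shifted binomial variable. So $N_y$ takes each value with probability $O(n^{-1/2})$.

The vector in question is a linear function of $(N_y)$ of rank $r$. After conditioning on all but $r$ suitably chosen $N_y$, its value determines those $r$ variables. ∎

We have $\lambda_\chi=\sum_{s\in S}\operatorname{Re}\chi(s)$, and real parts of characters that are distinct up to inversion are linearly independent. Also, $\lambda_\chi$ determines all its conjugates. So for small nontrivial characters:

- $(d,\lambda_\chi)$ takes each value with probability $O(n^{-(1+k_\chi)/2})$;
- if $\chi,\psi$ are not conjugate, then $(d,\lambda_\chi,\lambda_\psi)$ takes each value with probability $O(n^{-(1+k_\chi+k_\psi)/2})$.

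**Lemma 9.** Let $a\in F^\times$, and let $b\in\mathcal O_F$ be nonzero with house at most $n^{O(1)}$. At most $n^{o(1)}$ elements $x\in\mathcal O_F$ of house at most $n^{O(1)}$ make $a(x^2-b^2)$ a square in $F$. The bound is uniform in $a$ and $b$.

*Proof.* The number $w=x+\sqrt{x^2-b^2}$ is an algebraic integer of $K=F(\sqrt a)$. It divides $b^2$, and it determines $x=(w+b^2/w)/2$. By (F3) there are $n^{o(1)}$ possibilities for the ideal $(w)$.

The house of $w$ is at most $n^{O(1)}$ and its norm is at least 1. So the vector $(\log|\sigma w|)_\sigma$ lies in one of $(\log n)^{O(1)}$ unit cubes. If two such numbers have the same ideal and the same cube, their ratio is an algebraic integer of bounded degree and house at most $e$. There are only $O(1)$ such algebraic integers. ∎

**Proposition 10.** Let $\chi,\psi$ be a pair of small characters, and put $k=k_\chi$. The probability that the pair is linked is at most

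(i) $n^{-k/2+o(1)}$, if $\chi,\psi$ are not conjugate;

(ii) $n^{-k/4+o(1)}+n^{-(k+2)/6+o(1)}$, if they are conjugate, in which case $k\ge2$.

*Proof.* (i) By (F1), $(d,\lambda_\psi)$ has $O(H^{1+k_\psi})$ possible values on $\mathcal E$. For each of them, apply Lemma 9 with $a=\lambda_\psi^2-d^2$ and $b=d$. Only $n^{o(1)}$ values of $\lambda_\chi$ make the pair linked. Each triple has probability $O(n^{-(1+k+k_\psi)/2})$, which proves (i).

(ii) Put $F=F_\chi$, $\lambda=\lambda_\chi$ and $\lambda'=\lambda_\psi$. Then $\lambda'=\sigma\lambda$ for a fixed automorphism $\sigma\ne1$ of $F$. Each value of $(d,\lambda)$ has probability $O(n^{-(k+1)/2})$. So it suffices to show that the number of values making the pair linked is at most
$$n^{1/2+k/4+o(1)}+n^{k/3+1/6+o(1)}.\tag{4}$$
Put $J=n^{(k+2)/6}$, so that $J\le H^k$. Let $\mathfrak g$ be the ideal $(2d,2\lambda)$. We distinguish three types.

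*Type 1: $\lambda'=\pm\lambda$.* The fixed field of $\sigma$ has degree at most $k/2$, and $\ker(\sigma+1)$ has dimension at most one over it. So there are $O(H^{1+k/2})$ values of this type.

*Type 2: $\mathrm{Nm}\,\mathfrak g\ge J$.* There are $O(H)$ choices of $d$. Then there are $n^{o(1)}$ choices of $\mathfrak g$ by (F3), and $O(H^k/J)$ choices of $2\lambda$ by (F1). The total is at most $n^{k/3+1/6+o(1)}$.

*Type 3: all other values.* Write $(d\pm\lambda)=\mathfrak a_\pm\mathfrak b_\pm^2$, with integral ideals and $\mathfrak a_\pm$ squarefree.

A prime dividing both $\mathfrak a_+$ and $\mathfrak a_-$ divides $\mathfrak g$. A prime dividing exactly one of them occurs to an odd power in $d^2-\lambda^2$. As the pair is linked, it also divides $d^2-\lambda'^2$, and hence divides $\lambda^2-\lambda'^2\ne0$. Therefore
$$\mathrm{Nm}(\mathfrak a_+\mathfrak a_-)\le J^2H^{2k}.$$

So for one choice of sign, $\xi=d\pm\lambda$ satisfies $(\xi)=\mathfrak a\mathfrak b^2$ with $\mathrm{Nm}\,\mathfrak a\le JH^k$. All conjugates of $\xi$ lie within $2H$ of $n/2$, so $n^k\ll\mathrm{Nm}\,\xi\le n^k$. It follows that
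$$\mathrm{Nm}\,\mathfrak b\gg B:=\big(n^k/(JH^k)\big)^{1/2},$$
and that one of $\mathfrak a,\mathfrak b$ has norm at most $n^{k/3}$. We count the possible $\xi$ in these two cases.

By (F1) and (F2), the number of $\xi$ with $\mathrm{Nm}\,\mathfrak b\le n^{k/3}$ is
$$\ll\sum_{B\ll\mathrm{Nm}\,\mathfrak b\le n^{k/3}}\Big(1+\frac{H^k}{(\mathrm{Nm}\,\mathfrak b)^2}\Big)\ll n^{k/3}+\frac{H^k}B\le n^{k/3+1/6+o(1)}.$$

Next fix $\mathfrak a$. The class group is finite, the unit group is finitely generated, and there are finitely many sign patterns. So the corresponding $\xi$ fall into $O(1)$ classes modulo squares of totally positive elements of $F$.

If $\xi_1\ne\xi_2$ lie in the same class, then $\xi_1\xi_2$ has a totally positive square root $y\in\mathcal O_F$. The nonzero algebraic integer $\xi_1+\xi_2-2y$ has conjugates $(\sqrt{\iota\xi_1}-\sqrt{\iota\xi_2})^2$, where $\iota$ runs over the embeddings of $F$. At least one of these is at least 1.

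Within a class, the vectors $(\sqrt{\iota\xi})_\iota$ are therefore 1-separated. They lie in a cube of side $O(H/\sqrt n)=O(\sqrt{\log n})$, so each $\mathfrak a$ gives $n^{o(1)}$ values of $\xi$. By (F2), at most $n^{k/3+o(1)}$ values of $\xi$ have $\mathrm{Nm}\,\mathfrak a\le n^{k/3}$.

Finally, fix $\xi$ and the sign. Put $\xi'=\sigma\xi$, which differs from $\xi$ because $\lambda'\ne\lambda$. Then
$$4\Delta_{\chi,\psi}=\xi\xi'\big((4d-\xi-\xi')^2-(\xi-\xi')^2\big).$$
By Lemma 9 there are $n^{o(1)}$ possible values of $d$, and each determines $\lambda$. So Type 3 contributes at most $n^{k/3+1/6+o(1)}$ values. This proves (4). ∎

## 6. Proof of Theorem 1(a), (b) and (d)

If $\chi$ is free, then in any relation $\sum c_\psi\theta_\psi\in2\pi\mathbb Z$ the coefficients indexed by the set $\{\chi,\bar\chi\}$ sum to zero. So (2) holds whenever every $\chi$ with $\chi(h)=-1$ is free.

**(a)** If $m>30$, then $\varphi(m)\ge10$. So characters of order greater than 30 have $k_\chi\ge5$. Propositions 7 and 10 give the following bounds for pairs $\chi,\psi$ with $k_\chi\ge5$.

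| Kind of pair | Number of pairs | Probability of being linked |
|---|---|---|
| At least one character large | $\le n^2$ | $O(n^{-3})$ |
| Both small, not conjugate | $\le n^2$ | $\le n^{-5/2+o(1)}$ |
| Both small, conjugate | $O(n)$ | $\le n^{-7/6+o(1)}$ |

With probability at least $1-n^{-1/6+o(1)}$, therefore, $\mathcal E$ holds and none of these pairs is linked. By Lemma 5, every $\chi$ with $k_\chi\ge5$ is then free.

If $h=16y$ and $\chi(h)=-1$, then $\chi(y)$ has order 32. So $\chi$ is free, and (2) holds. If $y$ has order 32, then $h=16y$ has order 2, which gives the last assertion.

**(b)** The pairs not treated in (a) consist of two characters of order at most 30 with $k_\chi,k_\psi\le4$. These characters are small. As $\Gamma$ is isomorphic to its dual, there are at most $n^{1/2-2\delta}$ such pairs. By Proposition 10, each is linked with probability at most $n^{-1/2+o(1)}$.

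There are at most $n^{1/4}$ characters with $k_\chi=1$. By Lemma 8, each has $\lambda_\chi=0$ with probability $O(n^{-1/2})$. So whp Lemma 5 applies to every nontrivial character, and (2) holds for every $h$ of order 2.

**(d)** Consider the following three families as $r\to\infty$:

- $\Gamma=\mathbb Z_{30}^r$, with $m=30$ and $k=4$;
- $\Gamma=\mathbb Z_{16}^r$, with $m=16$ and $k=4$;
- $\Gamma=\mathbb Z_2^r\times\mathbb Z_p$ for a prime $p\in(2^{3r-1},2^{3r})$, with $m=2$ and $k=1$.

In each case $m^{2r}\asymp n^{k/2}$. Let $h=(m/2,0,\dots,0)$. In the second family $h\in8\Gamma$. In the third there are $O(n^{1/4})$ elements of order at most 30.

Consider the characters $x\mapsto\zeta_m^{a\cdot x}$ of the factor $\mathbb Z_m^r$. Let $\mathcal X$ consist of those with $(a_1,a_2)=(1,0)$, and $\mathcal Y$ of those with $(a_1,a_2)=(0,1)$. These characters have order $m$ and are pairwise nonconjugate. Their value at $h$ is $-1$ on $\mathcal X$ and $1$ on $\mathcal Y$.

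Let $Z$ count the $(\chi,\psi)\in\mathcal X\times\mathcal Y$ with $\lambda_\chi=\lambda_\psi$. If $Z>0$ and $\mathcal E$ holds, then the relation $\theta_\chi-\theta_\psi=0$ shows that $\chi$ is not free and that (2) fails for $h$. So it suffices to prove $\Pr(Z>0)\gg1$.

Fix $(\chi,\psi)$ and put $g=\operatorname{Re}(\chi-\psi)$. The two index vectors extend to a basis of $\mathbb Z_m^r$, so some automorphism of $\Gamma$ exchanges $\chi$ and $\psi$. It changes the sign of $g$, and it exchanges the disjoint symmetric sets $\{g>0\}$ and $\{g<0\}$. Hence $\lambda_\chi-\lambda_\psi=X-X'$, where
$$X=\sum_{s\in S,\ g(s)>0}g(s)\in\tfrac12\mathcal O_{F_\chi}$$
and $X'$ is an independent copy of $X$.

Each conjugate of $X$ has variance $O(n)$. By Chebyshev's inequality and (F1), $X$ lies in a fixed set of size $O(n^{k/2})$ with probability at least $1/2$. Cauchy–Schwarz gives $\Pr(X=X')\gg n^{-k/2}$. Since $|\mathcal X||\mathcal Y|=m^{2r-4}\asymp n^{k/2}$, we obtain $\mathbb EZ\gg1$.

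The equality $\lambda_\chi=\lambda_\psi$ forces the $k$ functions $\operatorname{Re}(\chi^j-\psi^j)$, for $j\in(\mathbb Z/m)^\times/\{\pm1\}$, to sum to zero over $S$. For two distinct members of $\mathcal X\times\mathcal Y$, the resulting $2k$ functions are linearly independent. Lemma 8 gives
$$\mathbb EZ^2\ll m^{2r}n^{-k/2}+m^{4r}n^{-k}\ll1.$$
Therefore $\Pr(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\gg1$. ∎

## 7. Integral expanders and cubelike graphs

### Proof of Theorem 2

**Independence.** Write $\omega=\omega(d)$, $\Lambda=\Lambda(d)$ and $\eta=1/(12\omega)$. Note that $\Lambda\le d/3$. For integers $\lambda$ with $|\lambda|\le\Lambda$, put
$$w_\lambda=\lambda+i\sqrt{d^2-\lambda^2}=d\,z_{\lambda/d}.$$
This is an algebraic integer of norm $d^2$ in an imaginary quadratic field. The derivative of $x\mapsto x+i\sqrt{d^2-x^2}$ has modulus at most $3/\sqrt8$ on $[-d/3,d/3]$. Hence
$$|w_\lambda-w_{\lambda'}|\le3\Lambda=d^{1/2+\eta}.\tag{5}$$

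Suppose $\prod_{1\le\lambda\le\Lambda}z_{\lambda/d}^{c_\lambda}$ is a root of unity. Group its factors according to the field $\mathbb Q(w_\lambda)$. By Lemma 4(ii) the subproducts are mutually orthogonal, so by Lemma 4(i) each is a root of unity. It therefore suffices to treat the $\lambda$ belonging to a single field $K$.

Give each prime ideal $\mathfrak p\mid d$ of $K$ the weight
$$\frac{v_{\mathfrak p}(d)\log\mathrm{Nm}\,\mathfrak p}{2\log d}.$$
The weights sum to 1. Write $\mathbb E$ for the weighted average, and define
$$f_\lambda(\mathfrak p)=\frac{v_{\mathfrak p}(w_\lambda/d)}{v_{\mathfrak p}(d)}.$$
Our relation gives $\sum c_\lambda f_\lambda=0$. We show that the $f_\lambda$ with $\lambda>0$ are linearly independent.

Since $w_\lambda\bar w_\lambda=d^2$, we have $|f_\lambda|\le1$ and $f_\lambda(\bar{\mathfrak p})=-f_\lambda(\mathfrak p)$. So $\mathbb Ef_\lambda=0$, and the $f_\lambda$ lie in a space of dimension at most $\omega$. Also $w_{-\lambda}=-\bar w_\lambda$, so $f_{-\lambda}=-f_\lambda$.

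For $\lambda\ne\lambda'$, the ideal $(w_\lambda,w_{\lambda'})$ divides $w_\lambda-w_{\lambda'}\ne0$. Taking norms and using (5),
$$\tfrac12+\eta\ge\mathbb E\big(1+\min(f_\lambda,f_{\lambda'})\big)=1-\tfrac12\mathbb E|f_\lambda-f_{\lambda'}|.$$
Thus
$$\mathbb E|f_\lambda-f_{\lambda'}|\ge1-2\eta.\tag{6}$$

For $x,y\in[-1,1]$ we have $|x-y|\le1-xy$. For distinct positive $\lambda,\lambda'$, applying (6) to $\lambda$ and $\pm\lambda'$ therefore gives
$$|\mathbb Ef_\lambda f_{\lambda'}|\le2\eta.$$
Applying (6) to $\lambda$ and $-\lambda$ gives $\mathbb E|f_\lambda|\ge\frac12-\eta\ge\frac5{12}$. Hence
$$\mathbb Ef_\lambda^2\ge\tfrac{25}{144}>\tfrac16=2\eta\omega.$$

So any family of at most $\omega+1$ of the $f_\lambda$ with $\lambda>0$ has a strictly diagonally dominant Gram matrix, and is linearly independent. By the dimension bound there are at most $\omega$ of them in all. They are therefore independent, and every $c_\lambda$ is zero.

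**The criterion.** We have $\cos(t\theta_{-\mu})=(-1)^t\cos(t\theta_\mu)$. Necessity follows by passing to a subsequence of transfer times of constant parity.

Conversely, let $\kappa$ be the constant value of $\epsilon_\mu\epsilon_{-\mu}$, with $\kappa=1$ if $\Theta\cap(-\Theta)$ is empty. Extend the signs from $\Theta$ to $\Theta\cup(-\Theta)$ by $\epsilon_{-\mu}=\kappa\epsilon_\mu$. Connectedness gives $1\in\Theta$ and $\epsilon_1=1$. If $0\in\Theta$, then $\kappa=1$.

We may therefore choose a residue $t_0$ modulo 4 such that $(-1)^{t_0}=\kappa$, and such that $\cos(t_0\pi/2)=\epsilon_0$ if $0\in\Theta$. For $t\equiv t_0\pmod4$, the values $\cos(t\theta_\mu)$ are then correct on $\Theta\cap\{0,\pm1\}$.

By the independence just proved and Kronecker's approximation theorem, there are positive $t_j\equiv t_0\pmod 4$ with $\cos(t_j\theta_\mu)\to\epsilon_\mu$ for all $\mu\in\Theta\cup(-\Theta)$ with $0<\mu<1$. The negative $\mu$ follow by parity. ∎

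### Proof of Theorem 1(c)

The element $h_S$ is uniform on $\Gamma$, so it is nonzero whp.

The valency $d$ is binomial with $n-1$ trials. Unimodality gives $\Pr(p\mid d)\le1/p+O(n^{-1/2})$. So the expected number of primes $p\le\sqrt n$ dividing $d$ is $O(\log\log n)$. If $d\ne0$, it has at most one larger prime factor. By Markov's inequality, whp $\mathcal E$ holds and $\omega(d)\le\sqrt{\log n}$. Then $\Lambda(d)\ge H$ for large $n$, and Theorem 2 applies.

For every character, $\chi(h_S)=(-1)^{(d-\lambda_\chi)/2}$, as is also used in [BB, M]. This depends only on $\lambda_\chi$. So $u$ and $u+h_S$ are strongly cospectral, with $\epsilon_{\lambda/d}=(-1)^{(d-\lambda)/2}$. On $\Theta\cap(-\Theta)$ we have $\epsilon_\mu\epsilon_{-\mu}=(-1)^d$, which is constant. Hence PGST occurs. ∎

## 8. Proof of Theorem 3

Let $G$ have $n$ vertices. We use the standard polynomial-time algorithms for rational linear algebra, factoring over $\mathbb Q$ [LLL], root isolation, numerical evaluation of elementary functions, and integer kernels [KB].

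**Step 1: strong cospectrality.** If $\deg u\ne\deg v$, there is no PGST [BB, Lemma 3.2]. Otherwise compute the minimal polynomials $g_\pm\in\mathbb Q[X]$ of $D^{-1}A$ relative to the vectors $e_u\pm e_v$.

As the degrees are equal, these are also the minimal polynomials of $P$ relative to those vectors. Their roots are the $\mu$ with $E_\mu(e_u\pm e_v)\ne0$. So $u,v$ are strongly cospectral exactly when $g_+$ and $g_-$ are coprime. In that case the roots of $g_\pm$ are the $\mu\in\Theta$ with $\epsilon_\mu=\pm1$.

**Step 2: the Gram matrix.** Using resultants, factoring and root isolation, compute the minimal polynomial of each $z_\mu$ and each $z_\mu z_\nu$. These have degree at most $4n^2$.

For each such number $\alpha$, the contribution of a prime $p$ to $\langle\alpha,\alpha\rangle$ is the mean of the squared valuations of its conjugates. This is read from the $p$-adic Newton polygon of its minimal polynomial. Primes $p>n$ contribute nothing, because $D^{-1}A$, and hence each $z_\mu^{\pm1}$, is integral at $p$. Polarization now gives the rational matrix
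$$M=(\langle z_\mu,z_\nu\rangle)_{\mu,\nu\in\Theta}.$$

**Step 3: relations modulo $\mathbb Q\pi$.** The matrix $M$ is positive semidefinite. So Lemma 4(i) shows that an integer vector $c$ satisfies $\sum c_\mu\theta_\mu\in\mathbb Q\pi$ exactly when $Mc=0$. Compute a basis $b_1,\dots,b_r$ of this integer kernel, of polynomial bit length.

Each number $y_j=\frac1{2\pi}\sum_\mu b_{j\mu}\theta_\mu$ is rational. The root of unity $e^{2\pi iy_j}$ lies in a field of degree at most $2^nn!$, so the denominator of $y_j$ is at most $2(2^nn!)^2$. Thus polynomially many bits of numerical precision, followed by continued fractions, determine $y_j$ exactly.

**Step 4: parity.** The relations in (1) are the vectors $\sum a_jb_j$ with $a\in\mathbb Z^r$ and $\sum a_jy_j\in\mathbb Z$. Compute a basis of this lattice, and check the parity condition on that basis. ∎

## 9. What remains open

Theorem 1(a) applies to every abelian group. It does not determine the probability of PGST for groups that have no element of order 32 and are covered by neither (b) nor (c). By (d), transfer by a prescribed element of order 2 can then fail with probability bounded away from zero.

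## References

- [BB] K. Bhakta, B. Bhattacharjya, *Pretty good state transfer in Grover walks on abelian Cayley graphs*, arXiv:2508.09711. Numbering follows the version containing the hypercube classification.
- [BB2] K. Bhakta, B. Bhattacharjya, *A complete classification of perfect state transfer in Grover walks on abelian Cayley graphs*, arXiv:2610.21946.
- [BM] P. E. Blanksby, H. L. Montgomery, *Algebraic integers near the unit circle*, Acta Arith. 18 (1971).
- [BV] E. Breuillard, P. Varjú, *Irreducibility of random polynomials of large degree*, Acta Math. 223 (2019).
- [CBGSW] G. Coutinho, P. F. Baptista, C. Godsil, T. J. Spier, R. Werner, *Irrational quantum walks*, arXiv:2208.08971.
- [CC] J. Cilleruelo, A. Córdoba, *Trigonometric polynomials and lattice points*, Proc. Amer. Math. Soc. 115 (1992).
- [Co] T. Combot, *Computing linear relations between polynomial roots*, ISSAC 2025 (cited from memory; not used in the proofs).
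- [CRS] J. H. Conway, C. Radin, L. Sadun, *On angles whose squared trigonometric functions are rational*, Discrete Comput. Geom. 22 (1999).
- [CZ] A. Chan, H. Zhan, *Pretty good state transfer in discrete-time quantum walks*, J. Phys. A 56 (2023), 165305.
- [HB] D. R. Heath-Brown, *The square sieve and consecutive square-free numbers*, Math. Ann. 266 (1984).
- [K] S. V. Konyagin, *Estimates for Gaussian sums and Waring's problem modulo a prime*, Trudy Mat. Inst. Steklov. 198 (1992).
- [KB] R. Kannan, A. Bachem, *Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix*, SIAM J. Comput. 8 (1979).
- [Li] Yu. V. Linnik, *On the least prime in an arithmetic progression I, II*, Mat. Sbornik 15 (1944).
- [LLL] A. K. Lenstra, H. W. Lenstra, L. Lovász, *Factoring polynomials with rational coefficients*, Math. Ann. 261 (1982).
- [M] J. Mulherkar, *One-shot and concurrent hitting times for Grover-coined quantum walks on cubelike graphs*, arXiv:2609.04503.
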